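\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\HH{\mathbb H}
\def\EE{\mathbb E}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cS{\mathcal S}
\def\cZ{\mathcal Z}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\eps{\varepsilon}

\title[On the simple $a$-points of $L$-functions]
{On the simple $a$-points of $L$-functions of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the $L$-function of a cuspidal automorphic
representation of ${\rm GL}_m$ over $\Q$, or the Dedekind
zeta-function of a number field. For every complex $a\neq0$ we
prove that a positive proportion of the solutions of $F(s)=a$ are
simple. The result is unconditional, and it holds in every range
$T<\Im s\le T+T^\alpha$ with fixed $\alpha>0$ and large $T$.
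\end{abstract}

\maketitle

{\small\noindent{\sc Keywords:} $L$-functions, value-distribution,
simple $a$-points, subharmonic functions}
\bigskip

\section{Introduction and statement of the main results}

An $L$-function $F(s)$ takes all complex values about equally
often. The solutions of $F(s)=a$ are its $a$-points. If $F$ has
degree $d$, then the number of nontrivial $a$-points with ordinate
in $(0,T]$ is
$$
\frac d{2\pi}T\log T+O(T);
$$
see Selberg \cite{selberg} and Steuding \cite{steuding}, Chapter 7.
Much less is known about their multiplicities.

Consider first the zeros. More than two thirds of those of
$\zeta(s)$ are simple (see Alp\"oge \& Furman \cite{af}). In degree
two, Conrey \& Ghosh \cite{cg} and Booker \cite{booker} produced
infinitely many simple zeros. For cuspidal $L$-functions of higher
degree even this is open.

Now let $a\neq0$. Garunk\v stis \& Steuding \cite{gs} showed that
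$\zeta(s)$ has infinitely many simple $a$-points, and they
conjectured that almost all are simple. Gonek, Lester \& Milinovich
\cite{glm} obtained a positive proportion for $\zeta(s)$ and for
Dirichlet $L$-functions under unproved hypotheses, and they
discussed the same problem for the Selberg class. Their
unconditional result concerns fixed strips to the right of the
critical line, which contain only $O(T)$ of the $a$-points. Hu \&
Wu \cite{hw} studied Dirichlet $L$-functions by value-distribution
theory. In general $F'$ has about as many zeros as $F$, so at a
given height almost all $a$-points can be multiple for at most two
values of $a$. This says nothing about a prescribed value.

The known approach to the $a$-points near the critical line goes
back to Selberg \cite{selberg} (see also Lester \cite{lester}). It
compares $F$ with a short Euler product, and for this it needs
almost all zeros of $F$ to lie very close to the line. No such
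zero-density theorem is available for cuspidal $L$-functions of
degree at least three. Nor is one available for $\zeta(s)$ in
intervals of length $T^\alpha$ with small $\alpha$. We shall obtain
a positive proportion without any information on the zeros.

We consider functions $F$ with the following properties.
\begin{itemize}
\item[(A)] The product of $F$ with some nonzero polynomial is
entire of finite order, and
$F(s)=\Delta(s)\overline{F(1-\bar s)}$, where
$$
\Delta(s)=\omega Q^{1-2s}\prod_j
\frac{\Gamma(\kappa_j(1-s)+\bar\mu_j)}{\Gamma(\kappa_js+\mu_j)}
$$
is a finite product, $|\omega|=1$, $Q>0$, $\kappa_j>0$, and
$d=2\sum\kappa_j>0$.
\item[(B)] For $\Re s>\frac32$ we have
$F(s)=\exp\sum b(n)n^{-s}$, where $b$ is supported on prime powers
and $b(n)\ll n^\vartheta$ for some $\vartheta<\frac12$.
\item[(C)] There is a constant $C>1$ such that, for all large $x$,
$$
1\le\sum_{x<n\le x^C}\frac{|b(n)|^2}n\ll1.
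$$
\end{itemize}
They hold for every member of the Selberg class which satisfies
Selberg's normality condition
$\sum_{p\le x}|b(p)|^2/p=n_F\log\log x+O(1)$ with $n_F>0$.

\begin{Theorem}\label{main}
Suppose that $F$ satisfies {\rm(A)}, {\rm(B)} and {\rm(C)}. Let
$a\neq0$ and $0<\alpha\le1$. Then there is $c=c(F,a,\alpha)>0$ such
that, for all sufficiently large $T$, the function $F$ has at least
$$
cT^\alpha\log T
$$
simple $a$-points with ordinate in $(T,T+T^\alpha]$.
\end{Theorem}

\noindent The total number of $a$-points in this range is
$O(T^\alpha\log T)$, so the order of magnitude is best possible.
The example $F=\zeta^2$ shows that $a=0$ has to be excluded.

For the classical $L$-functions all three properties are known.
This gives the following unconditional statement.

\begin{Theorem}\label{auto}
Let $F(s)=L(s,\pi)$, where $\pi$ is a unitary cuspidal automorphic
representation of ${\rm GL}_m(\mathbb A_\Q)$ and $m\ge1$ is
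arbitrary, or let $F$ be the Dedekind zeta-function of a number
field. Then the conclusion of Theorem \ref{main} holds. In
particular, for every $a\neq0$ a positive proportion of the
$a$-points of $F$ are simple.
\end{Theorem}

We sketch the argument. The functional equation provides a function
$h$ on the right of the critical line whose zeros and $1$-points
record the $a$-points on both sides. Like the quotients used in
\cite{cg,gs}, the function $h'^2/(h(h-1))$ has poles only at the
simple ones. If these are rare, then $h$ is small wherever the
short Euler product is small, which happens at a positive
proportion of heights. At such heights $F$ converges, on the scale
of the mean spacing, to an entire function without simple
$a$-points. The main step shows that this limit is rigid: $F$ stays
exponentially close to it over $(\log\log T)^{1/2}$ mean spacings,
and the suitably normalized difference varies slowly. On the other
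hand, this difference is essentially the square root of the short
Euler product, which does not vary slowly.

Limits of subharmonic functions are used here as in the
potential-theoretic approach to value-distribution of Eremenko \&
Sodin \cite{es}. One step is the argument behind Beurling's gap
theorem (see \cite{koosis}, Chapter VII).

Section 2 contains auxiliary results. Theorems \ref{main} and
\ref{auto} are proved in Sections 3 and 4, and Section 5 comments
on the limits of the method.

\section{Preliminaries}

We write $s=\sigma+it$ and $z=x+iy$. The upper half-plane is $\HH$,
and $\HH(r)=\{z\in\HH:|z|<r\}$. Zeros and poles are counted with
multiplicity. Implied constants may depend on $F$, $a$ and
$\alpha$. We recall the classical weak-type inequality
\begin{equation}\label{weak}
{\rm meas}\Big\{x\in\R:\Big|\sum_{j\le n}\frac1{x-z_j}\Big|>A\Big\}
\ll\frac nA\qquad(z_j\in\C,\ A>0).
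\end{equation}

\begin{Lemma}\label{harnack}
Let $\cK\subset\HH(4)$ be compact and $\eps>0$. There is
$M=M(\cK,\eps)$ with the following property. If $\Pi\ge0$ is
superharmonic in $\HH(4r)$ and $z_0\in\HH(2r)$, then
$$
\Pi(z)\le Mr\,\frac{\Pi(z_0)}{\Im z_0}
$$
on $r\cK$ outside a union of discs of total radius at most
$\eps r$.
\end{Lemma}

\noindent{\bf Proof.} We may assume that $r=1$ and that $\cK$ is
the closure of a domain. Let $\cK'\subset\HH(4)$ be a compact
neighbourhood of $\cK$, and let $\mu$ be the Riesz measure of $\Pi$
restricted to $\cK'$. Write $\Pi=\Pi_1+\Pi_2$, where $\Pi_1$ is the
Green potential of $\mu$. Then $\Pi_2\ge0$ is superharmonic, and it
is harmonic near $\cK$. At $z_0$, the Green function with pole in
$\cK'$ and the harmonic measure of $\cK$ are both $\gg\Im z_0$.
Hence $\mu(\cK')$ and $\min_\cK\Pi_2$ are $\ll\Pi(z_0)/\Im z_0$.
Now apply Cartan's lemma to $\Pi_1$ and Harnack's inequality to
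$\Pi_2$.
\medskip

We also use this lemma in the opposite direction: if $\Pi\ge cr$ on
a subset of $r\cK$ which cannot be covered by such discs, then
$\Pi(z)\ge cy/M$ throughout $\HH(2r)$.

Next, consider a sequence of scales $\lambda\to\infty$ and a
corresponding sequence of holomorphic functions $f$. Suppose that
$\lambda^{-1}\log|f(\lambda z)|$ is locally bounded above in some
domain. A subsequence tends either to $-\infty$, or in
$L^1_{\rm loc}$ to a subharmonic function. We denote the limit by
$[f]$ and call it the {\it potential} of $f$ at scale $\lambda$. A
sequence of sets is {\it negligible} if, after division by
$\lambda$, it can be covered by discs of total radius $o(1)$.

\begin{Lemma}\label{pot}
Suppose that $[f]\not\equiv-\infty$.
\begin{itemize}
\item[(a)] On every compact set,
$\limsup\max\lambda^{-1}\log|f(\lambda z)|\le\max[f]$. Moreover,
$[f']\le[f]$.
\item[(b)] The gradients of $\lambda^{-1}\log|f(\lambda z)|$
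converge in $L^1_{\rm loc}$. The measures with mass $1/\lambda$ at
each zero of $f(\lambda z)$ converge to the Riesz measure of $[f]$.
\item[(c)] On every compact set,
$\lambda^{-1}\log|f(\lambda z)|=[f](z)+o(1)$ outside a negligible
set.
\end{itemize}
\end{Lemma}

\noindent For (a) and (b) see H\"ormander \cite{hormander}, \S3.2;
the bound for $[f']$ follows from Cauchy's estimate. Part (c) is
due to Azarin \cite{azarin}, \S2.7.5.

For quotients we put $[f_1/f_2]=[f_1]-[f_2]$. Then (c) and
$[f']\le[f]$ remain true. By (b), a quotient with $o(\lambda)$
poles in each compact set has a subharmonic potential. We shall
pass to subsequences without comment.

The next lemma is where the absence of simple zeros produces extra
zeros of a difference.

\begin{Lemma}\label{half}
Let $f$ and $f_0$ be holomorphic on a closed disc, with
$|f-f_0|<\frac12|f_0|$ on its boundary. Suppose that $f_0$ vanishes
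only at the centre, to order $m$, and that $f$ has no simple zero.
Then $f-f_0$ has at least $m/2$ zeros in the disc.
\end{Lemma}

\noindent{\bf Proof.} By Rouch\'e's theorem $f$ has $m$ zeros.
Suppose that $k$ of them lie at the centre. Then $f-f_0$ vanishes
there to order at least $k$, so we may assume that $n=m-k>0$. The
function $\phi=f/f_0$ has one pole, of order $n$, and $n$ zeros,
none of them simple.

Choose $r\in(\frac12,1)$ such that $\phi$ has no critical point on
the level set $|\phi-1|=r$. Every component of
$\Omega=\{|\phi-1|>r\}$ is mapped properly onto a disc of the
Riemann sphere which contains $0$ and $\infty$. Thus $\Omega$ is
connected, and the map has degree $n$. By the Riemann--Hurwitz
formula the Euler characteristic of $\Omega$ is at most
$n-(n-1)-n/2$. So $\Omega$ has at least $n/2$ holes. By the minimum
principle each hole contains a zero of $\phi-1$. Finally,
$k+n/2\ge m/2$.
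\medskip

We turn to the short Euler product. Put
$$
U=T^\alpha,\quad L=d\log T,\quad V=(\log\log T)^{1/2},\quad
P(s)=\sum_{n\le U^{1/3}}\frac{b(n)}{n^s}.
$$

\begin{Lemma}\label{poly}
Let $s=\frac12+it$, where $t$ is uniformly distributed in
$[T,T+U]$.
\begin{itemize}
\item[(a)] $\EE|P(s)|^2\ll V^2$ and $\EE|P'(s)|^2\ll L^2$.
\item[(b)] For some $c>0$ and all large $T$, we have
$\Re P(s)\le-cV$ with probability at least $c$.
\item[(c)] For each compact subset $\cK$ of the half-plane
$\Re\xi>0$,
$$
\EE\max_{\xi\in\cK}|P(s+\xi V/L)-P(s)|^2\ll_\cK\log V.
$$
\item[(d)] The probability that $|P'(s+\xi/L)|\le2L/Y^2$ for some
$\xi$ with $|\xi-Y|\le L^{-1/2}$ tends to zero if first
$T\to\infty$ (in the sense of $\limsup$) and then $Y\to\infty$.
\end{itemize}
\end{Lemma}

\noindent{\bf Proof.} Part (a) follows from (C) and the mean-value
theorem for Dirichlet polynomials. So does (c), once the maximum is
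bounded by an area integral.

For higher moments we compare with the model in which the $p^{-it}$
are independent and uniform on the unit circle. There $P$ is a sum
of independent variables $X_p$ with $\EE X_p=\EE X_p^2=0$, and they
are uniformly bounded by (B). Hence $\Re P(s)$ has mean $o(1)$,
second moment $\asymp V^2$ and fourth moment $O(V^4)$. H\"older's
inequality shows that its negative part has mean $\gg V$, and (b)
follows.

For (d), let $Y$ be large. By (C), the variable $(Y/L)P'(s+Y/L)$
has variance $\asymp1$. The terms with $n>\exp(L/\sqrt Y)$
contribute an amount which tends to zero with $1/Y$. For the
remaining sum, the mixed moments up to order $\alpha\sqrt Y/(4d)$
agree asymptotically with those of the model, in which each prime
contributes $O(Y/L)$. By the method of moments, the variable
divided by its standard deviation is complex Gaussian in the
iterated limit. So the probability that its modulus is at most
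$3/Y$ tends to zero. As in (c), varying $\xi$ by at most $L^{-1/2}$
changes it by $o(1)$ in mean square, uniformly in $\xi$.

\section{Proof of Theorem \ref{main}}

Suppose that the theorem is false. Then, along a sequence
$T\to\infty$, there are only $o(UL)$ simple $a$-points with
ordinate in $(T,T+U]$. All limits below are taken along this
sequence.

\subsection*{A change of variable}
Let $\sigma_1$ be a large constant and $H=\sigma_1L$. Put
$u=F/a$ and $q=(\bar a/a)\Delta$. In the rectangle
$|\sigma-\frac12|\le10\sigma_1$, $T<t\le T+U$ we use the variable
$z=-i\log q(s)$. Stirling's formula gives $dz/ds=iL+O(1)$, so this
change of variable is conformal and injective. The critical line
goes to a real interval $I$ of length $\sim UL$, and the right half
of the rectangle goes into $\HH$. From now on all functions and
derivatives refer to $z$.

With $f^*(z)=\overline{f(\bar z)}$, the functional equation reads
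$$
u=qu^*,\qquad q=e^{iz}.
$$
Define
\begin{equation}\label{defh}
h=\frac{u-q}{1-q},\qquad\mbox{so that}\qquad
h^*=1-h=\frac{1-u}{1-q}.
\end{equation}
Let $\cZ$ be the multiset of zeros of $1-u$, that is, of
$a$-points, and let $\cS$ be the set of simple ones. In $\HH$ the
function $h$ is holomorphic. It equals $1$ on $\cZ$ and $0$ on
$\overline\cZ$. Therefore
$$
G=\frac{h'^2}{h(h-1)}
$$
is holomorphic there except for simple poles on
$\cS\cup\overline\cS$. We compare $h$ with $B=e^P/a$. Put
$$
\ell=\frac{B'}B,\qquad
G_B=\frac{B'^2}{B(B-1)}=\frac{\ell^2}{1-1/B},\qquad
\Phi=(1-1/B)(G-G_B).
$$
For $H/20\le y\le2H$ the functions $B$, $1/B$ and $1/(B-1)$ are
bounded. (If $a=1$, use the first nonconstant term of the Dirichlet
series of $F$.) In this range (B) and Cauchy's estimate give
\begin{equation}\label{top}
h-B,\quad h'-B',\quad\Phi\ \ll\ e^{-\theta_0y},
\qquad\mbox{where }\theta_0=\tfrac1{10}\min(1,\alpha/d).
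\end{equation}

The function $F$ has polynomial growth in vertical strips. By
Jensen's formula and Titchmarsh \cite{titchmarsh}, \S3.9, a disc
$|z-x_0|\le H$ with $x_0\in I$ contains $O(L)$ points of $\cZ$, and
\begin{equation}\label{partial}
\frac{u'(z)}{u(z)-1}=\sum_{\rho\in\cZ,\ |\rho-x_0|\le H}
\frac1{z-\rho}+O(1)\qquad(|z-x_0|\le H/2).
\end{equation}
Here and below we discard pieces of length $O(H)$ at the ends of
$I$. On the real axis
$|G|^{1/2}=|u'/(u-1)-q'/(q-1)|$. Thus (\ref{weak}) shows that
$\log^+|G|$ has bounded mean on $I$.

\subsection*{Choice of the origin}
Translating $z$ by a multiple of $2\pi$ preserves all these
formulas. We use this freedom to move to a typical point at which
$B$ is small.

For a measure or a nonnegative function $\mu$ on $\R$ let
$\cM\mu(x)=\sup_{r\ge1}\mu([x-r,x+r])/(2r)$; functions on $I$ are
extended by zero. Let $\nu$ be the sum over $\rho\in\cS$ of the
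Poisson measures $|\Im\rho|\,dx/(\pi|x-\rho|^2)$, where a real
$\rho$ contributes a unit point mass.

Given a multiset $\cZ_0\subset\C$, call $\rho\in\cZ_0$
{\it $\delta$-good} if $|\Im\rho|$ and the multiplicity of $\rho$
are at most $1/\delta$, and no point of $\cZ_0\cup\overline{\cZ_0}$
different from $\rho$ lies within distance $\delta$ of $\rho$. Call
$\cZ_0$ {\it regular} if the real parts of its points have a finite
density, the same on both half-lines, and if the upper density of
the points which are not $\delta$-good tends to zero with $\delta$.

\begin{Lemma}\label{origin}
After such a translation we may assume that
$[-2L^3,2L^3]\subset I$ and that the following hold.
\begin{itemize}
\item[(i)] The disc $|z|\le r$ contains $O(r)$ points of $\cZ$ for
$r\ge1$, and $\cM\nu(0)=o(1)$. In particular, this disc contains
$o(r)$ points of $\cS$, uniformly for $r\ge1$.
\item[(ii)] $\cM(\log^+|G|+\log^+|\ell|)(0)\ll1$ and
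$\cM(|\log|B||)(0)\ll V$.
\item[(iii)] For some $\beta>0$ we have
$V^{-1}\log|B(Vz)|\to-\beta$, locally uniformly in $\HH$.
\item[(iv)] There is a sequence $Y_k\to\infty$ such that, for each
$k$ and all large $T$, the inequality
$|\ell(x+iY_k)|\ge Y_k^{-2}$ holds on at least three quarters of
every interval $[-r,r]$ with $1\le r\le L$.
\item[(v)] $\cZ$ converges locally to a regular multiset $\cZ_0$.
\end{itemize}
\end{Lemma}

\noindent{\bf Proof.} Choose the origin at random among the
multiples of $2\pi$ in $I$. By Lemma \ref{poly}(a)--(c), with
probability at least some $c_0>0$, the function
$V^{-1}\log|B(Vz)|$ is locally uniformly within $o(1)$ of a
constant lying in a fixed compact subset of $(-\infty,0)$. This
gives (iii) along a subsequence.

The total mass of $\nu$ is $o(|I|)$. By the Hardy--Littlewood
maximal inequality, (i) and (ii) fail with probability less than
$c_0/4$, provided that the constants are large and the $o(1)$ tends
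to zero slowly. By Lemma \ref{poly}(d) we can choose $Y_k$ such
that $|\ell(x+iY_k)|<Y_k^{-2}$ on a proportion at most
$\eps2^{-k}$ of $I$ for large $T$. If $\eps$ is small, the maximal
inequality gives (iv) for all $k\le k(T)$, where $k(T)\to\infty$
slowly, except with probability $c_0/4$. Thus the origins
admissible for (i)--(iv) have probability at least $c_0/3$.

The expected number of points of the randomly translated $\cZ$ in a
vertical strip of width $2\pi$ is bounded. So the laws of these
multisets are tight in the vague topology. A limit law is invariant
under translation by $2\pi$ and has finite intensity in the strip.
Apply Birkhoff's ergodic theorem to the number of all points in the
strip, and to the number of those which are not $\delta$-good. It
shows that almost every multiset is regular.

The laws restricted to the admissible origins have a nonzero limit,
which is dominated by the invariant one. Hence its support contains
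a regular multiset $\cZ_0$, and we can choose admissible origins
for which $\cZ\to\cZ_0$.

\subsection*{The function $h$ is small}
Let $f$ be one of $G$, $e^{-i\theta_0z}\Phi$, $\ell$ and $1-1/B$.
With a large constant $C_0$, put
$$
\Pi_f(z)=C_0+\frac1\pi\int_I\frac{y\log^+|f(\xi)|}{|z-\xi|^2}\,d\xi
+\sum_\rho\log\Big|\frac{z-\bar\rho}{z-\rho}\Big|,
$$
where $\rho$ runs over the poles of $f$ in $\HH$. Then
\begin{equation}\label{super}
\Pi_f\mbox{ and }\Pi_f-\log|f|
\mbox{ are nonnegative and superharmonic in }\HH(H).
\end{equation}
To see this, apply the Poisson--Jensen formula in a rectangle of
height $H$ standing on the real axis. Place its vertical sides near
$x=\pm L^3$, at distance at least $L^{-2}$ from
$\cZ\cup\overline\cZ\cup2\pi\mathbb Z$. On the top $f$ is bounded,
by (\ref{top}). On the vertical sides $\log^+|f|\ll T$, while their
harmonic measure seen from $\HH(H)$ is $O(e^{-cL^2})$.

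By (ii), in the cone $|x|\le y$, $y\ge1$ we have $\Pi_\ell\ll1$ and
$\Pi_{1-1/B}\ll V$. For the other two functions, the mean of the
sum over $\rho$ on the disc $|z-ir|\le r/2$ is
$O(r\,\cM\nu(0))$. So for $1\le r\le H/2$ this disc contains a
point $z_0$ with
\begin{equation}\label{values}
\Pi_G(z_0)\ll1+o(r),\qquad
\Pi_{e^{-i\theta_0z}\Phi}(z_0)\ll V+o(r).
\end{equation}
Write $\cK_r=\{|x|\le r,\ r/4\le y\le r\}$.

\begin{Lemma}\label{small}
{\rm(a)} For every sufficiently large fixed $R$ and all large $T$,
there is a vertical segment $\Gamma\subset\cK_{RV}$ of length
$RV/2$ on which
$$
|h-B|\le e^{-2\beta V}\qquad\mbox{and}\qquad|G|\le e^{-\beta V/2}.
$$

{\rm(b)} For every $R\ge1$ there is $\theta>0$ with the following
property. For every $\eta>0$ there is $Y$ such that, for all
large $T$,
\begin{equation}\label{decay}
|h(z)|\le e^{-\theta y}\qquad(Y\le|z|\le RV,\ y\ge\eta|z|).
\end{equation}
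\end{Lemma}

\noindent{\bf Proof.} (a) Consider the three functions
$$
\Pi_{e^{-i\theta_0z}\Phi},\qquad
\Pi_{1-1/B}-\log|1-1/B|,\qquad\Pi_\ell-\log|\ell|.
$$
For each of them the ratio $\Pi(z_0)/\Im z_0$ is as small as we
please at a suitable $z_0\in\HH(2RV)$. Indeed, for the first two it
is $O(1/R)+o(1)$ at a point near $iRV$, by (\ref{values}) and
(iii). For the third it is $O(Y_k^{-1}\log Y_k)$ at a point
supplied by (iv).

Let $R$ and $k$ be large and $RV\le r\le H/4$. By Lemma
\ref{harnack}, all three functions are at most $\theta_0r/100$ on
$\cK_r$, outside discs of total radius $r/100$. There
\begin{equation}\label{onpath}
|G/G_B-1|\le e^{-\theta_0y/2},\qquad|G-G_B|\le e^{-\theta_0y/2},
\qquad|\ell|\ge e^{-\theta_0r/100}.
\end{equation}
Take $r=2^jRV$ for $j=0,1,\dots$, until $r\in(H/8,H/4]$. We can
descend through these overlapping rectangles along horizontal and
vertical segments which avoid the discs and the zeros of
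$h(h-1)(B-1)$. The path starts at height at least $H/8$, has length
$O(r)$ in $\cK_r$, and ends with a vertical segment
$\Gamma\subset\cK_{RV}$ of length $RV/2$.

Along the path write $h=\sin^2(g/2)$ and $B=\sin^2(g_1/2)$, so that
$g'^2=-G$ and $g_1'^2=-G_B$. By (\ref{top}) and the lower bound for
$\ell$, the branches can be chosen such that
$g-g_1\ll e^{-\theta_0y}$ and $g'/g_1'=1+o(1)$ at the starting
point. By (\ref{onpath}) and continuity, $g'/g_1'$ stays close to
$1$. Hence
$$
|g'-g_1'|\le|G-G_B|^{1/2}\le e^{-\theta_0y/4}.
$$
Integrating, we get $g-g_1\ll e^{-\theta_0RV/20}$ on $\Gamma$. By
(iii) we have $|B|=e^{-(\beta+o(1))V}$ and $\ell=o(1)$ there. Both
assertions follow if $R$ is large.

(b) Apply (a) with a large $R'\ge10R$. On $\Gamma$ we have
$\Pi_G-\log|G|\ge\beta V/2$. So Lemma \ref{harnack} gives
$c=c(R')>0$ such that
$$
\log|G|\le\Pi_G-cy\qquad\mbox{in }\HH(2R'V).
$$
We may assume that $\eta\le1/5$. Let $Y$ be large in terms of $c$
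and $\eta$, and let $Y/4\le r\le2R'V$. By (\ref{values}) and Lemma
\ref{harnack}, we have $\Pi_G\le cy/2$ on the set
$r/2\le|z|\le2r$, $y\ge\eta|z|/2$, outside discs of total radius
$\eta r/1000$. We use this for dyadic $r$.

Let $z$ be as in (\ref{decay}). Choose a circle about $z$, of
radius between $y/8$ and $y/4$, which avoids the discs. Join it to
$\Gamma$, again avoiding them: first follow an arc centred at the
origin towards the imaginary axis, and then move outwards along
radial segments and such arcs. The integral of $|G|^{1/2}$ over the
circle and the path is $O(|z|e^{-cy/8})$. On $\Gamma$ we may take
$g\ll e^{-\beta V/4}$. Therefore
$$
h\ll|z|^2e^{-cy/4}+e^{-\beta V/2}
$$
on the circle, and so at $z$. After increasing $Y$, this gives
(\ref{decay}) with $\theta=\min(c/5,\beta/(3R))$.

\subsection*{The limit function}
For fixed $R$ and $1\le r\le RV$ we claim that
\begin{equation}\label{growth}
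\log|1-u(z)|\ll_R r\qquad(|z|\le r).
\end{equation}
We may suppose that $r$ is large. Then $|u|\le\frac12$ on
$|z-ir|\le r/2$, by (\ref{decay}) with $2R$ in place of $R$. Let
$Q_r$ be the monic polynomial whose zeros are the points of $\cZ$
in $|z|\le4r$. By (i) and the derivative of (\ref{partial}), the
second derivative of $\log((1-u)/Q_r)$ is $O(1/r)$ on $|z|\le2r$.
Its first derivative at $ir$ is $O(1)$. Also
$\log|Q_r(z)/Q_r(ir)|\le O(r)$ for $|z|\le r$. This proves the upper
bound (\ref{growth}).

Consequently $u$ converges locally uniformly to an entire function
$u_0$ of exponential type with $u_0=qu_0^*$. Define $h_0$ from
$u_0$ as in (\ref{defh}). It satisfies (\ref{decay}), with a fixed
$\theta$ and no upper bound on $|z|$. In particular $u_0\not\equiv1$.

The zeros of $1-u_0$ form $\cZ_0$, and by (i) none of them is
simple. Nor is any of them real. Indeed, $u_0=qu_0^*$ gives
$\Im(u_0'/u_0)=\frac12$ at real points where $u_0\neq0$, so a real
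zero of $1-u_0$ would be simple. (For $\zeta(s)$ this is an
observation of Spira \cite{spira}; see also \cite{gs}.)

Now let $\lambda\to\infty$ be any scale with $\lambda\le V$. The
potential $[1-u_0]$ vanishes in $\HH$. Since $\cZ_0$ is regular,
its Riesz measure is a fixed multiple of Lebesgue measure on $\R$.
These two facts determine it. Using also $u_0-q=q(u_0-1)^*$, we find
a constant $\tau$, independent of the scale, such that
\begin{equation}\label{base}
[1-u_0]=(1-\tau)y_-,\qquad[u_0-q]=y_--\tau y_+,
\end{equation}
where $y_\pm=\max(\pm y,0)$. Thus $[h_0]=-\tau y$ in $\HH$, and
$\tau>0$ by (\ref{decay}).

We measure the distance from $h$ to $h_0$ by
$$
p=[h-h_0]=[u-u_0]-y_-,\qquad
w=\min\big(p+\tfrac12\tau|y|,\ \tfrac12p\big).
$$
The function $p$ is even in $y$, and $p+|y|/2$ is subharmonic in
$\C$ unless $p\equiv-\infty$. By (\ref{decay}), on every compact
set
\begin{equation}\label{pdecay}
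p\le-\theta|y|
\end{equation}
for some $\theta>0$. If $\lambda=o(V)$, a single $\theta$ serves in
the whole plane. Let $E$ be the closed set $\{x\in\R:p(x)=0\}$.

\begin{Lemma}\label{sub}
If $p\not\equiv-\infty$, then $w$ is subharmonic in
$\C\setminus E$.
\end{Lemma}

\noindent{\bf Proof.} First let $x_0\in\R\setminus E$. By upper
semicontinuity and (\ref{base}), near $x_0$ we have
\begin{equation}\label{near}
w=p+\tfrac12\tau|y|=[u-u_0]-\tfrac12[(1-u_0)(u_0-q)].
\end{equation}
There are $c>0$ and a small disc $D$ about $x_0$ such that
$|u-u_0|\le e^{-2c\lambda}$ on $\lambda D$, while
$|1-u_0|\ge e^{-c\lambda}$ there outside a negligible set.

Fix $0<\eps<\delta/2$. Apart from $o(\lambda)$ exceptions, every
$\delta$-good point $\rho\in\cZ_0\cap\lambda D$ is the centre of a
circle of radius in $(\eps/2,\eps)$ which lies in $\lambda D$,
avoids the negligible set and encloses no point of $\cS$. By Lemma
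\ref{half},
\begin{equation}\label{match}
\parbox{0.8\textwidth}{if such a point $\rho$ has multiplicity $m$,
then $u-u_0$ has at least $m/2$ zeros within distance $\eps$ of
$\rho$.}
\end{equation}
The same holds at $\bar\rho$ by symmetry, and all these discs are
disjoint. Letting $\delta\to0$, we see that the right-hand side of
(\ref{near}) has a nonnegative Riesz measure in $D$.

It remains to consider $\HH$. If $[h]\equiv-\infty$, then
$w=-\tau y/2$ and we are done. Otherwise put
$$
f=h/h_0,\qquad J=f'^2/f,\qquad
\varphi=[f-1]=p+\tau y,\qquad\psi=\min(\varphi,\varphi/2).
$$
Then $\varphi$ is subharmonic and $\psi=w+\tau y/2$. The poles of
$J$ come from simple zeros of $h$ and from zeros of $h_0$. There
are $o(\lambda)$ of them in compact subsets, so $v=\frac12[J]$ is
subharmonic or identically $-\infty$. From $[f']\le\varphi$ and
$[f'/f]\le0$ we get $[J]\le\varphi$. Where $\varphi<0$ we have
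$[f]=0$, and hence $[J]\le2\varphi$. Thus
\begin{equation}\label{vpsi}
v\le\psi.
\end{equation}

At a point where $v=\psi$, the sub-mean inequality for $\psi$
follows from that for $v$. Suppose instead that
$v(z_0)<c<\psi(z_0)$. Here we argue as in Eremenko
\cite{eremenko}. We have $v<c$ on a square about $z_0$. The
single-valued function $\chi=\min_\pm|1\pm\sqrt f|$ satisfies
$$
\chi\asymp\min(|f-1|,|f-1|^{1/2}),\qquad|\nabla\chi|\le|J|^{1/2}.
$$
By Lemma \ref{pot}(c), it varies by $O(\lambda e^{c\lambda})$ on
the union of those horizontal and vertical lines of the dilated
square which miss a negligible set. So $\max(\psi,c)$ is constant
almost everywhere on the square. It is then constant everywhere on
it, because $\psi$ is a strictly increasing function of the
subharmonic function $\varphi$. As $\psi(z_0)>c$, the function
$\psi$ itself is constant near $z_0$.

Thus $\psi$ satisfies the local sub-mean inequality at every point.
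Since it is upper semicontinuous, it is subharmonic.
\medskip

We can now prove the rigidity mentioned in the introduction.

\begin{Lemma}\label{rigid}
At scale $\lambda=V$ we have $w\equiv-\beta/2$.
\end{Lemma}

\noindent{\bf Proof.} We first show that, at any scale, $E$ is
either empty or equal to $\R$. If not, some $x_0\in E$ is an
endpoint of an interval disjoint from $E$, say of
$(x_0,x_0+2\eps)$. For $0<\xi<\eps$ apply Lemma \ref{sub} and
(\ref{pdecay}) on the circle with centre $x_0+\xi$ and radius
$\xi/2$. This gives
$$
p(x_0+\xi)=w(x_0+\xi)\le-c\xi
$$
with $c>0$. In each half-plane $p$ is nonpositive and subharmonic,
so it is at most the Poisson integral of its boundary values. Hence
$p(z)\le-c'|y|\log(1/r)$ on $|z-x_0|=r$ for small $r$, with $c'>0$.
The subharmonic function $p+|y|/2$ therefore has negative mean on
this circle, contrary to $p(x_0)=0$.

If $E$ is empty and $p\not\equiv-\infty$, then $w$ is subharmonic
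and bounded above in $\C$. So it is a finite constant.

Suppose that $E=\R$ at scale $V$. Let $m(r)$ be the mean of
$r^{-1}\log|(h-h_0)(rz)|$ over the unit disc. It is continuous in
$r$. Since $p+|y|/2$ is subharmonic and $p(0)=0$, we have
$\lim m(V)\ge-\frac12$. On the other hand $u\to u_0$, so
$m(r)\to-\infty$ uniformly for $r$ in bounded subsets of
$[1,\infty)$. Hence there is a scale $\lambda\le V$ with
$\lambda\to\infty$ and $m(\lambda)=-1$.

At this scale $p\not\equiv-\infty$ and $p(0)<0$. So $E$ is empty
and $w$ is a finite constant. If $\lambda=o(V)$, this contradicts
(\ref{pdecay}). If $\lambda/V$ has a positive limit, then the
potentials at the two scales are dilates of each other, which is
impossible as well.

Thus $E$ is empty at scale $V$. Take $R>4\beta/\tau$ in Lemma
\ref{small}(a). On $\Gamma$, outside a negligible set, we have
$|h-h_0|=e^{-(\beta+o(1))V}$. Hence $p\not\equiv-\infty$, and
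$p=-\beta+o(1)$ at points with $\tau y>\beta$. The constant value
of $w$ is therefore $-\beta/2$.

\subsection*{The contradiction}
From now on the scale is $V$. Put
$$
W=\frac{(h-h_0)^2}{h_0(1-h_0)}=\frac{(u-u_0)^2}{(1-u_0)(u_0-q)}.
$$
By Lemma \ref{rigid} we have $p+\tau|y|/2=-\beta/2$ for
$|y|<\beta/\tau$. That is,
\begin{equation}\label{flat}
[W]=-\beta\qquad(|y|<\beta/\tau).
\end{equation}
We show that $W$ is very close to $4B$ in the upper half of this
strip. Keep $f=h/h_0$ and $J=f'^2/f$, and put
$$
f_1=B/h_0,\qquad J_1=f_1'^2/f_1.
$$
In $\HH$ we have $[f_1]=\tau y-\beta$. By Lemma \ref{pot}(b),
$f_1'/f_1\to-i\tau$ in measure, and so $[J_1]=\tau y-\beta$. By
(\ref{vpsi}) and Lemma \ref{rigid}, $[J]\le\tau y-\beta$. Since
$J-J_1$ has $o(V)$ poles in compact subsets, $[J/J_1-1]$ is
nonpositive, and it is subharmonic or identically $-\infty$.

Lemma \ref{small}(a) and upper semicontinuity give an open set on
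which $[h/B-1]<0$. There $f/f_1-1$ and $f'/f-f_1'/f_1$ are
exponentially small, so that $[J/J_1-1]<0$. By the maximum
principle, this inequality holds throughout $\HH$.

For $0<y<\beta/\tau$ we have $[f-1]=(\tau y-\beta)/2<0$. Hence, on
compact subsets of this strip and outside a negligible set,
$$
f'=\pm2(\sqrt{f_1})'\,(1+O(e^{-cV}))
$$
with $c>0$. Integrate this upwards along the vertical segments
which miss the negligible set; on each of them the sign is
constant. The common potential $(\tau y-\beta)/2$ of $f-1$,
$\sqrt{f_1}$ and $(\sqrt{f_1})'$ increases strictly with $y$. So
the lower endpoint contributes an exponentially small relative
error, and
$$
f-1=\pm2\sqrt{f_1}\,(1+O(e^{-c'V}))
$$
at the upper endpoint. Squaring gives $[W/(4B)-1]<0$. With
$\Lambda=W'/W$, it follows that
\begin{equation}\label{agree}
[\Lambda-\ell]<0\qquad(0<y<\beta/\tau).
\end{equation}

Next we examine $\Lambda$ at bounded heights. Put
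$r=\beta V/(10\tau)$. By (\ref{flat}) and Lemma \ref{pot}(b),
\begin{equation}\label{dipoles}
\Lambda(z)=\sum_{|\rho|\le7r}\frac{\pm1}{z-\rho}+o(1)
\qquad(|z|\le6r).
\end{equation}
Here $\rho$ runs over the $O(V)$ zeros of $(u-u_0)^2$, with sign
$+$, and of $(1-u_0)(u_0-q)$, with sign $-$. Indeed, after these
zeros are removed, the rescaled logarithm of $|W|$ is a harmonic
function which tends to a constant.

The numbers of positive and negative terms differ by $o(V)$. Apply
(\ref{match}), letting $\delta$ and $\eps$ tend to zero slowly.
Then all but $o(V)$ of the terms fall into pairs of opposite sign
whose points are at distance at most $\eps$. Outside the interval
$|x-\Re\rho|\le2\sqrt\eps$, the modulus of such a pair has integral
$O(\sqrt\eps)$ along any horizontal line. To the unpaired terms we
apply (\ref{weak}). Thus, for every fixed $Y$,
\begin{equation}\label{zero}
\Lambda(x+iY)=o(1)\qquad
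\mbox{for }|x|\le r,\mbox{ outside a set of measure }o(V).
\end{equation}
The pairing and the regularity of $\cZ_0$ also show that at most
$(\eps_0+o(1))V$ of the points in (\ref{dipoles}) lie above height
$Y_0$, where $\eps_0\to0$ as $Y_0\to\infty$.

Finally we carry (\ref{agree}) down to bounded heights. Fix $Y_0$
and consider a half-disc $iY_0+\HH(r')$ with $4r\le r'\le5r$. We
choose $r'$ such that its arc is at distance $\gg1$ from the points
$\rho$; then $\Lambda\ll V$ on the arc. In this half-disc let $\Pi$
be the sum of $1+\Pi_\ell$, the harmonic extension of the boundary
values of $\log^+|\Lambda|$, and the Green potential of the poles
of $\Lambda$. Then $\Pi$ and $\Pi-\log|\Lambda-\ell|$ are
nonnegative and superharmonic. By (\ref{agree}) and Lemma
\ref{harnack}, for fixed $Y>Y_0$ and $|x|\le r$,
$$
\log|(\Lambda-\ell)(x+iY)|\le\Pi(x+iY)-c_1(Y-Y_0),
$$
where $c_1>0$ does not depend on $Y_0$ or $Y$.

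We estimate the mean of $\Pi(x+iY)$ over $|x|\le r$. The term
$\Pi_\ell$ contributes $O(1)$ by (ii). The base of the half-disc
contributes $O(1)$ by (\ref{weak}) and (\ref{dipoles}), and the arc
contributes $O(Y(\log V)/V)$. Each Green function has integral at
most $2\pi Y$ along the line. So the mean is
$O(1+\eps_0Y)+o(1)$.

Choose $Y_0$ such that $\eps_0$ is sufficiently small compared with
$c_1$, and then take $Y=Y_k$ with $k$ large. By Markov's inequality
$|(\Lambda-\ell)(x+iY)|\le e^{-c_1Y/2}$ on three quarters of
$[-r,r]$. Together with (\ref{zero}), this yields
$$
|\ell(x+iY_k)|\le2e^{-c_1Y_k/2}<Y_k^{-2}
$$
on more than half of $[-r,r]$ for large $T$. This contradicts Lemma
\ref{origin}(iv), and Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{auto}}

We have to verify (A), (B) and (C). For $L(s,\pi)$, property (A) is
due to Godement \& Jacquet; see Rudnick \& Sarnak \cite{rs}, \S2.
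Write $b(p^k)=a_\pi(p^k)/k$. By the appendix to \cite{rs},
$$
|a_\pi(p^k)|\le m\,p^{k(1/2-1/k_0)},\qquad k_0=m^2+1.
$$
This gives (B). Rankin--Selberg theory yields, unconditionally,
$$
\sum_{p^k\le x}|a_\pi(p^k)|^2\log p\sim x
$$
(see Liu, Wang \& Ye \cite{lwy}). By partial summation,
$$
\sum_{x<p^k\le x^C}\frac{|a_\pi(p^k)|^2}{kp^k}=\log C+o(1).
$$
The terms with $k>k_0$ contribute $o(1)$, by the bound above. Hence
the sum in (C) lies between $k_0^{-1}\log C+o(1)$ and
$\log C+o(1)$. It suffices to take $C>e^{k_0}$.

For the Dedekind zeta-function of a field of degree $n$, property
(A) is classical, and $0\le b(p^k)\le n$. The integer $b(p)$ counts
the prime ideals of norm $p$, so $b(p)\le b(p)^2\le nb(p)$. Now (C)
follows from the prime ideal theorem. This completes the proof.

\section{Concluding remarks}

i) The proof proceeds by compactness and gives no numerical value
for $c$. One expects almost all $a$-points to be simple when
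$a\neq0$, and our method does not reach this. It uses only the
heights at which the short Euler product is small. Where that
product is large, one expects the $a$-points to lie very close to
zeros of $F$, and the question becomes one about clusters of zeros.
\medskip

ii) We needed no Ramanujan bound and no mean-value estimate for $F$
itself. The coefficients enter only through (\ref{top}) and Lemma
\ref{poly}. Both concern a Dirichlet polynomial whose length is an
arbitrarily small power of $T$. This is why neither the degree nor
the exponent $\alpha$ is restricted.
\medskip

iii) The argument does not locate the simple $a$-points
horizontally. In view of Selberg's results for $\zeta(s)$, a
positive proportion of all $a$-points should be simple and lie to
the left of the critical line, at a distance of order
$(\log\log T)^{1/2}/\log T$. For $L$-functions of large degree this
remains open.

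\end{document}
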